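# A short proof of the stochastic estimates for the multi-index model of a quasilinear SPDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linares, Otto, Tempelmayr and Tsatsoulis constructed and estimated the renormalized model for $(\partial_2-\partial_1^2)u=a(u)\partial_1^2u+\xi$, assuming a spectral gap inequality for $\xi$. We give a short, self-contained proof of their full theorem. We apply the spectral gap inequality to an effective force of finite range rather than to the model. The gradient estimate then reduces to the almost orthogonality of functions with disjoint supports. The proof uses no modelled distributions, reconstruction theorem, cumulants or Feynman diagrams.

## 1. Introduction

### 1.1 The theorem

Write $L=\partial_2-\partial_1^2$. For $y\in\mathbb R^2$ and $\mathbf n\in\mathbb N_0^2$, put $|y|=|y_1|+|y_2|^{1/2}$ and $|\mathbf n|=n_1+2n_2$. Degrees of polynomials are parabolic. Let $\mathcal E=C^\infty(\mathbb R^2)$ and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Fix an irrational $\alpha\in(\frac14,\frac12)$ and set
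$$s=\tfrac12-\alpha,\qquad \|g\|_*=\|(\partial_1^4-\partial_2^2)^{s/4}g\|_{L^2(\mathbb R^2)}.$$

**Assumption.** The random tempered distribution $\xi$ is centered. Its law is invariant under translations and under $y_1\mapsto-y_1$. Every integrable cylindrical functional $X=\bar X((\xi,\zeta_1),\dots,(\xi,\zeta_j))$, with $\bar X$ smooth and $\zeta_i$ Schwartz, satisfies
$$\mathbb E(X-\mathbb EX)^2\le\mathbb E\|\partial X/\partial\xi\|_*^2,\qquad \partial X/\partial\xi=\sum_i(\partial_i\bar X)\,\zeta_i. \tag{1.1}$$

For $\tau>0$, let $\psi_\tau$ have Fourier transform $\exp(-\tau(k_1^4+k_2^2))$. The mollified noise and its length scale are
$$\eta=\psi_\tau*\xi\in\mathcal E,\qquad \varepsilon=\tau^{1/4}.$$

We use formal power series in variables $\mathsf z_k$ ($k\ge0$) and $\mathsf z_{\mathbf n}$ ($\mathbf n\ne\mathbf 0$). The spaces $\mathbb R[[\mathsf z]]$ and $\mathcal E[[\mathsf z]]$ involve all these variables, and $\mathbb R[[\mathsf z_k]]$ involves only the first kind. The unit multi-indices are $e_k$ and $e_{\mathbf n}$. For a multi-index $\beta$, put
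$$N(\beta)=1+\sum_kk\beta(k)-\sum_{\mathbf n}\beta(\mathbf n),\qquad |\beta|=\alpha N(\beta)+\sum_{\mathbf n}|\mathbf n|\beta(\mathbf n),\qquad \#\beta=\sum_k\beta(k).$$
In the notation of [LOTT], $N(\beta)=1+[\beta]$.

Call $\beta$ *populated* if $N(\beta)\ge1$ or $\beta=e_{\mathbf n}$ for some $\mathbf n$. In the first case, $|\beta|$ is positive and not an integer. The space $\mathsf T$ has a basis indexed by the populated multi-indices. Its dual $\mathsf T^*$ consists of the series supported on them. Matrix entries are written $S^\gamma_\beta=(S\mathsf z^\gamma)_\beta$.

Let $D=\sum_k(k+1)\mathsf z_{k+1}\partial_{\mathsf z_k}$. Given $c\in\mathbb R[[\mathsf z_k]]$, the renormalized right-hand side of the equation is
$$F[u]=\sum_{k\ge0}\mathsf z_ku^k\partial_1^2u-\sum_{l\ge0}\frac1{l!}u^lD^lc+\eta,\qquad u\in\mathcal E[[\mathsf z]].$$

**Theorem 1** ([LOTT, Theorem 2.2]). *For every $\tau>0$, the following objects exist.*

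1. *A deterministic $c\in\mathbb R[[\mathsf z_k]]$ with $c_\beta=0$ unless $|\beta|<2$.*

2. *For every $x$, a random series $\Pi_x\in\mathcal E[[\mathsf z]]$, supported on populated multi-indices, such that almost surely*
$$\Pi_{xe_{\mathbf n}}=(\cdot-x)^{\mathbf n},\qquad L\Pi_{x\beta}=F[\Pi_x]_\beta\quad\text{if }N(\beta)\ge1.$$

3. *For all $x,y$, a random $\Gamma_{yx}\in\mathrm{End}(\mathsf T)$, whose transpose $\Gamma^*_{xy}$ satisfies almost surely*
$$\Pi_x=\Gamma_{xy}^*\Pi_y+\Pi_x(y),\qquad \Gamma^*_{xy}=\Gamma^*_{xz}\Gamma^*_{zy},\qquad\Gamma^*_{xx}=\mathrm{id},$$
$$(\Gamma_{xy}^*-\mathrm{id})_\beta^\gamma=0\ \text{ unless }|\gamma|<|\beta|,\qquad
(\Gamma^*_{xy})_{e_{\mathbf n}}^\gamma=\begin{cases}\binom{\mathbf n}{\mathbf m}(y-x)^{\mathbf n-\mathbf m}&\text{if }\gamma=e_{\mathbf m},\\0&\text{otherwise.}\end{cases}$$

*For all populated $\beta,\gamma$ and all $p<\infty$,*
$$\|\Pi_{x\beta}(y)\|_p\le C|y-x|^{|\beta|},\qquad\|(\Gamma_{xy}^*)^\gamma_\beta\|_p\le C|y-x|^{|\beta|-|\gamma|}, \tag{1.2}$$
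*where $C$ depends only on $\alpha$, $\beta$ and $p$.*

In [LOTT], the operator $\partial/\partial\xi$ is also assumed to be closable. We do not need this.

### 1.2 Previous proofs

This model, in the sense of Hairer [H], was introduced in [OSSW]. Its algebra was developed in [LOT].

The proof in [LOTT] applies (1.1) to $F[\Pi_x]$. To estimate the Malliavin derivative, it describes that derivative by a modelled distribution $\mathrm d\Gamma$ with a second base point, and then reconstructs it. Each induction step runs through five interlocking loops of estimates.

Hairer and Steele [HS] simplified the method using pointed Besov modelled distributions. Bailleul and Hoshino [BH] gave a version based on regularity-integrability structures. Both papers treat general semilinear equations and also prove convergence of the models, which we do not address. The simplest multi-index version I know is that of Broux, Otto and Tempelmayr [BOT]. It is written for $\Phi^4$, uses three rounds of four arguments, and refers to [LOTT] for the construction of the objects. Bruned and Minguella [BM] show that these proofs all rest on versions of the same map $\mathrm d\Gamma$. Chevyrev and Mirsajjadi [CM] use a spectral gap without modelled distributions, for random initial data that need no renormalization.

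Other approaches use Feynman diagrams [CH], or the renormalization group of Kupiainen [K] and Duch [D]; see also [CF]. Their stochastic estimates rest on Gaussian calculus or on cumulant bounds, which the Assumption does not supply.

### 1.3 What is new

The contribution of this paper is the proof. Let $K_r$ be the heat kernel cut off at distance $r$, and define the effective force $F_r$ by
$$F_r[\phi]=F[\phi+K_r*F_r[\phi]].$$
Consider a component of $F_{2r}-F_r$ of degree $N$ in the noise. It is composed of components of lower order, so by induction both it and its gradient have size $r^{N\alpha-2}$. It depends on $\eta$ only within distance $O(r)$.

Averaging this component at a larger scale $R$ therefore adds about $(R/r)^3$ gradients with essentially disjoint supports. This gains a factor $(r/R)^{3/2}$, and
$$\sum_{r\le R\ \text{dyadic}}r^{N\alpha-2}(r/R)^{3/2}\lesssim R^{N\alpha-2}\qquad\text{if }N\alpha>\tfrac12.$$
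For $N\ge2$, this condition follows from $\alpha>\frac14$. The cases $N\le1$ are elementary.

This argument replaces $\mathrm d\Gamma$ and everything needed to estimate it. The exact identity $F[u]=F_r[u-K_r*F[u]]$ then transfers the bound to the model, with no reconstruction.

The proof thus splits into three consecutive parts: $c$ and $F_r$ in Section 4, $\Pi_x$ in Section 5, and $\Gamma_{xy}^*$ in Section 6. No part uses a later one. Neither $\Pi_x$ nor $\Gamma^*_{xy}$ is ever differentiated with respect to the noise.

Several ingredients are borrowed. The effective force and the Taylor localization of its mean come from [K, D]. Pairing (1.1) with a choice of $c$ that controls the mean is the idea of [LOTT]. The square-root gain is analogous to the one in stochastic sewing [Lê]. The integration and Liouville arguments are versions of those in [H, LOTT]. No result of these papers is used without proof.

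## 2. Tools

Implicit constants may depend on $\alpha$, on multi-indices, and on the integers $p$ and $M$ below. They never depend on $\tau$, on scales, on points, or on the law of $\xi$.

### 2.1 Scales and kernels

A *scale* is a number in $\varepsilon2^{\mathbb Z}$. The letters $r,R,\ell$ denote scales. Put $Q_r(x)=x+[-r,r]\times[-r^2,r^2]$. For a random $u\in\mathcal E$ and an integer $M\ge3$, define
$$[u]_{M,x,r}=\max_{|\mathbf n|\le M}\ \sup_{y\in Q_{Mr}(x)}r^{|\mathbf n|}\|\partial^{\mathbf n}u(y)\|_M.$$
We write $[u]_M$ when $x$ and $r$ are clear. Moving $x$ by $O(r)$, or doubling $r$, costs only a constant and an increase of $M$. For a family $u_r$, the notation $u_r=O_x(r^\kappa)$ means that $[u_r]_{M,x,r}\lesssim r^\kappa$ for every $M$.

Fix a smooth $\chi$ that is even in $y_1$, equals $1$ near $0$, and is supported in $Q_{1/2}(0)$. Let $K_r$ be the heat kernel multiplied by $\chi(y_1/r,y_2/r^2)$. Put
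$$J_r=K_{2r}-K_r,\qquad\rho_r=\delta_0-LK_r.$$
All three kernels are supported in $Q_r(0)$, and $J_r$ and $\rho_r$ are smooth. By scaling,
$$\|K_r\|_{L^1}\lesssim r^2,\qquad J_r=O_0(r^{-1}),\qquad\rho_r=O_0(r^{-3}).$$
We write $K_ru$ for $K_r*u$, and likewise for the other kernels. Then
$$u=\rho_ru+K_rLu, \tag{2.1}$$
$$[uv]_M\lesssim[u]_{2M}[v]_{2M},\qquad[r^{|\mathbf n|}\partial^{\mathbf n}u]_M\le[u]_{M+|\mathbf n|},\qquad[r^{-2}K_ru]_M\lesssim[u]_{M+1}. \tag{2.2}$$
The last bound also holds for the transpose of $K_r$.

### 2.2 Polynomial functionals

A *polynomial functional* $X$ is a finite sum of maps $\eta\mapsto B(\eta,\dots,\eta)$, where $B$ is a continuous multilinear form on $\mathcal E$. Its gradient $\nabla X$ is the compactly supported distribution $h\mapsto\frac{d}{dt}X(\eta+th)|_{t=0}$. We differentiate in $\eta$ rather than in $\xi$ in order to preserve supports.

Evaluating at $\eta=\psi_\tau*\xi$, we set
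$$\|g\|_{*,p}=\big\|\,\|g\|_*\big\|_p,\qquad\|X\|_{1,p}=\|X\|_p+\|\nabla X\|_{*,p}\in[0,\infty].$$
By Leibniz's rule, the norms $\|\cdot\|_{1,p}$ obey Hölder's inequality.

Suppose that $X_j\to X$ pointwise on $\mathcal E$, with bounded degrees. Then $\nabla X_j(h)\to\nabla X(h)$ for every $h\in\mathcal E$. Taking plane waves for $h$ and using Fatou's lemma gives $\|X\|_{1,p}\le\liminf\|X_j\|_{1,p}$. This justifies the triangle inequality for the series and integrals below.

We also need a local Fourier expansion. Fix $M,x,r$ and let $Q=Q_{2Mr}(x)$. Let $(\omega_q)_{q\in\mathbb Z^2}$ be the real trigonometric basis of $Q$, orthonormal for the normalized measure. Take a cutoff $\chi_Q=O_x(1)$ that is supported in the interior of $Q$ and equals $1$ on $Q_{Mr}(x)$. Put
$$\hat u(q)=|Q|^{-1}\int\chi_Q\,u\,\omega_q,\qquad\lambda_q=1+|q_1|+|q_2|.$$
The series $\sum_q\hat u(q)\omega_q$ converges in $\mathcal E$ and equals $u$ on $Q_{Mr}(x)$. We have $[\omega_q]_M\lesssim\lambda_q^M$. Integration by parts gives, for every $j$ and for any of our norms,
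$$\|\hat u(q)\|\lesssim_j\lambda_q^{-j}\max_{|\mathbf n|\le2j}\ \sup_{y\in Q}r^{|\mathbf n|}\|\partial^{\mathbf n}u(y)\|. \tag{2.3}$$

**Lemma 2 (random arguments).** *Let $B$ be a random continuous $l$-linear form on $\mathcal E$ that depends only on the restrictions of its arguments to $Q_{Mr}(x)$. Suppose that*
$$\|B(\phi_1,\dots,\phi_l)\|_{2p}\le A\prod_i[\phi_i]_M$$
*for deterministic $\phi_i$. Then, with $M'=\max(2M+6,2pl)$, all random $u_i\in\mathcal E$ satisfy*
$$\|B(u_1,\dots,u_l)\|_p\lesssim A\prod_i[u_i]_{M'}.$$
*If $B$ and the $u_i$ are continuous polynomials in $\eta$, the same holds with every moment norm $\|\cdot\|_{p'}$ replaced by $\|\cdot\|_{1,p'}$, including the one inside $[u_i]_{M'}$.*

*Proof.* Expand
$$B(u_1,\dots,u_l)=\sum_{q_1,\dots,q_l}B(\omega_{q_1},\dots,\omega_{q_l})\prod_i\hat u_i(q_i).$$
Apply Hölder's inequality and (2.3) with $j=M+3$, and use $\sum_q\lambda_q^{-3}<\infty$. ∎

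### 2.3 The spectral gap and locality

**Lemma 3.** *Let $p\ge2$ be a power of two.*

(a) *Every polynomial functional satisfies $\|X\|_p\le|\mathbb EX|+p\|\nabla X\|_{*,p}$. Also, $\|\partial^{\mathbf n}\eta(y)\|_p\lesssim\varepsilon^{\alpha-2-|\mathbf n|}$.*

(b) *If a random $g\in\mathcal E$ is supported in $Q_{Mr}(x)$ and $M\ge p$, then $\|g\|_{*,p}\lesssim r^{1+\alpha}[g]_{M,x,r}$.*

(c) *Suppose that finitely many random distributions $g_w$ are supported in compact sets, and that each point lies in at most $C$ of these sets. Then*
$$\Big\|\sum_wg_w\Big\|_{*,p}^2\lesssim C\sum_w\|g_w\|_{*,p}^2.$$

*Proof.* (a) Let $X$ be a cylindrical polynomial in $\xi$, and write $X'=\partial X/\partial\xi$. If $X^k$ is integrable, (1.1) gives
$$\mathbb EX^{2k}\le(\mathbb EX^k)^2+k^2\,\mathbb E\big[X^{2k-2}\|X'\|_*^2\big].$$
For linear $X$, induction on $k$ shows that all moments are finite. Hence they are finite for every cylindrical polynomial. Hölder's inequality now gives
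$$\|X\|_{2k}^2\le\|X\|_k^2+k^2\|X'\|_{*,2k}^2.$$
Starting from (1.1) and taking $k=2,4,\dots,p/2$, we obtain
$$\|X\|_p\le|\mathbb EX|+p\|X'\|_{*,p}. \tag{2.4}$$
This proves the bound on $\partial^{\mathbf n}\eta(y)$, because $\|\partial^{\mathbf n}\psi_\tau\|_*\lesssim\varepsilon^{\alpha-2-|\mathbf n|}$ by scaling.

A general polynomial functional depends only on the restriction of $\eta$ to some box. Expand it as in Lemma 2, with $u_i=\eta$. The coefficients are deterministic and grow polynomially in the $\lambda_{q_i}$. Moreover, $\hat\eta(q)=(\xi,\zeta_q)$ for a Schwartz function $\zeta_q$. By (2.3) applied to $y\mapsto\psi_\tau(y-\cdot)$, the norm $\|\zeta_q\|_*$ decays faster than any power of $\lambda_q$. By (2.4), so does every moment of $\hat\eta(q)$.

The partial sums $X_j$ are thus cylindrical polynomials converging to $X$ in $L^p$. Their derivatives $X_j'=\psi_\tau*\nabla X_j$ converge in $\|\cdot\|_{*,p}$, necessarily to $\psi_\tau*\nabla X$. Pass to the limit in (2.4) and use $\|\psi_\tau*g\|_*\le\|g\|_*$.

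(b) We have $(k_1^4+k_2^2)^{s/4}\le r^{-s}(1+r|k_1|+r^2|k_2|)$. Use Plancherel's theorem and Minkowski's inequality, and note that $\frac32-s=1+\alpha$.

(c) A compactly supported $g$ with $\|g\|_*<\infty$ lies in $L^2$. It satisfies
$$\|g\|_*^2\simeq\iint\frac{|g(y+h)-g(y)|^2}{|h|^{3+2s}}\,dy\,dh.$$
Indeed, the right side has Fourier weight $\int|e^{ik\cdot h}-1|^2|h|^{-3-2s}dh$. Since $0<s<1$, this weight is continuous, positive for $k\neq0$, and parabolically homogeneous of degree $2s$.

For fixed $y,h$, at most $2C$ of the differences $g_w(y+h)-g_w(y)$ are nonzero. Cauchy–Schwarz therefore gives $\|\sum g_w\|_*^2\lesssim C\sum\|g_w\|_*^2$. Take the $L^{p/2}$ norm. ∎

## 3. The effective force

This section is algebraic. We require from now on that
$$c_\beta=0\quad\text{if }N(\beta)=1\text{ or }|\beta|>2. \tag{3.1}$$
The remaining constants are chosen in Section 4.

### 3.1 Shift covariance

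For $g\in\mathbb R[[\mathsf z_k]]$ and $u\in\mathcal E[[\mathsf z]]$, put $g\langle u\rangle=\sum_l\frac1{l!}u^lD^lg$. Since $D$ preserves $\#$ and raises $N$ by one, each component is a finite sum. By Leibniz's rule, $g\mapsto g\langle u\rangle$ is multiplicative. We have
$$\mathsf z_k\langle u\rangle=\sum_l\binom{k+l}{k}u^l\mathsf z_{k+l},\qquad F[u]=\mathsf z_0\langle u\rangle\,\partial_1^2u-c\langle u\rangle+\eta.$$

A *substitution* is an algebra endomorphism $S$ of $\mathbb R[[\mathsf z]]$ given by a matrix $S^\gamma_\beta$ with finitely many nonzero entries in each row $\beta$. It acts pointwise on $\mathcal E[[\mathsf z]]$ and commutes with derivatives and convolutions.

We say that $S$ has *shift* $\pi\in\mathbb R[[\mathsf z]]$ if $S\mathsf z_k=\mathsf z_k\langle\pi\rangle$ for all $k$. By multiplicativity, $Sg=g\langle\pi\rangle$ then holds for all $g\in\mathbb R[[\mathsf z_k]]$. Applying this to $D^lg$ and using the binomial formula gives
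$$S(g\langle u\rangle)=g\langle Su+\pi\rangle,\qquad SF[u]=F[Su+\pi]. \tag{3.2}$$

### 3.2 Types

A *type* is a pair $(\beta,m)\ne(0,1)$, where $\beta$ involves only the $\mathsf z_k$ and $0\le m\le N(\beta)$. Its *weight* is $N(\beta,m)=N(\beta)-m$. Its *order* is $\#\beta+N(\beta,m)$, which is at least one. We assign to $c_\beta$ the order of $(\beta,0)$.

We can write
$$F[u]=\sum_{\text{types}}\mathsf z^\beta F^{\beta,m}(u,\dots,u) \tag{3.3}$$
with symmetric $m$-linear maps $F^{\beta,m}:\mathcal E^m\to\mathcal E$, extended multilinearly to series. By (3.1), the only nonzero ones are:

- in weight $0$, $F^{e_k,k+1}(u,\dots,u)=u^k\partial_1^2u$;
- in weight $1$, $F^{0,0}=\eta$;
- in weight at least $2$, $F^{\beta,m}(u,\dots,u)=-\frac1{m!}(D^mc)_\beta\,u^m$.

Here $(D^m)^\gamma_\beta\neq0$ only if $(\gamma,0)$ has the same weight and order as $(\beta,m)$.

Let $G$ and $H$ be series of the form (3.3), and let $K$ be a convolution operator. The $(\beta,m)$-component of $G[\phi+KH[\phi]]$ is $G^{\beta,m}$ plus a finite linear combination of *composite terms*
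$$G^{\gamma,l}\big(KH^{\beta_1,m_1}(\phi,\dots,\phi),\dots,KH^{\beta_j,m_j}(\phi,\dots,\phi),\phi,\dots,\phi\big), \tag{3.4}$$
where $1\le j\le l$, $\beta=\gamma+\sum\beta_i$ and $m=l-j+\sum m_i$. These relations give
$$N(\beta,m)=N(\gamma,l)+\sum_iN(\beta_i,m_i).$$
Orders add in the same way. Hence **every constituent of a composite term has strictly lower order than $(\beta,m)$.**

### 3.3 Definition and three identities

For $\phi\in\mathcal E[[\mathsf z]]$, let $F_r[\phi]$ be the solution $f$ of
$$f=F[\phi+K_rf]. \tag{3.5}$$
In any series of the form (3.3), the $\beta$-component involves $u_{\beta'}$ only for $\#\beta'<\#\beta$. So (3.5) has exactly one solution.

By (3.4) and recursion on the order, $F_r$ again has the form (3.3). The difference $F_r^{\beta,m}-F^{\beta,m}$ involves only constants $c_\gamma$ of lower order. For example,
$$F_r^{0,0}=\eta,\qquad F_r^{e_1,0}=(K_r\eta)\,\partial_1^2K_r\eta-c_{e_1}.$$

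Uniqueness in (3.5) gives three identities:
$$F_{2r}[\phi]=F_r\big[\phi+J_rF_{2r}[\phi]\big], \tag{3.6}$$
$$F[u]=F_r\big[u-K_rF[u]\big], \tag{3.7}$$
$$F_r^{\beta,m}(1,\dots,1)=\tfrac1{m!}\sum_\gamma(D^m)_\beta^\gamma\,F_r^{\gamma,0}. \tag{3.8}$$
In (3.6) and (3.7), the left side solves the equation that defines the right side. For (3.8), take $v\in\mathbb R$ and apply the substitution $e^{vD}$, which has shift $v$, to (3.5) with $\phi=0$. By (3.2), this gives $F_r[v]=e^{vD}F_r[0]$. Now compare powers of $v$.

We finally record the shape of $F_r$. Give $r^2\eta$ weight $1$ and $r^2c_\gamma$ weight $N(\gamma)$. By induction from (3.5), $r^2F_r^{\beta,m}(\phi_1,\dots,\phi_m)$ is a finite linear combination of *expressions*, with coefficients independent of $r$. An expression is built, using products and the operators $r^2\partial_1^2$ and $r^{-2}K_r$, from

- the functions $\phi_1,\dots,\phi_m$, each used once, and
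- factors $r^2\eta$ and $r^2c_\gamma$ of total weight $N(\beta,m)$.

In particular, $F_r^{\beta,m}$ is a continuous polynomial in $\eta$. It is *local*: its value at $y$ depends only on $\eta$ and the $\phi_i$ in $Q_{Cr}(y)$, where $C$ depends on the type. It also commutes with translations and spatial reflections acting jointly on $\eta$ and the $\phi_i$.

## 4. The stochastic estimate

We say that a family $G_r$ of $m$-linear maps, polynomial in $\eta$, *satisfies* $(\mathrm B_N)$ if for every $p$ there is an $M$ such that
$$\Big\|\int\zeta\,G_r(\phi_1,\dots,\phi_m)\Big\|_{1,p}\lesssim r^{N\alpha+1}\,[\zeta]_{M,x,r}\prod_i[\phi_i]_{M,x,r}.$$
This must hold for all $x$ and all deterministic $\zeta,\phi_i\in\mathcal E$ with $\zeta$ supported in $Q_r(x)$. Since $|Q_r|\simeq r^3$, it says that averages of $G_r$ at scale $r$ have size $r^{N\alpha-2}$. It suffices to check it when $p$ is a power of two.

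**Proposition 4.** *The constants $c_\beta$ can be chosen, subject to (3.1), so that*
$$|c_\beta|\lesssim\varepsilon^{|\beta|-2} \tag{4.1}$$
*and, for every type, $F_r^{\beta,m}$ satisfies $(\mathrm B_N)$ at all scales, with $N=N(\beta,m)$.*

*Proof.*

**Step 0: power counting.** We first prove $(\mathrm B_N)$ in two cases:

- $N\le1$, at all scales;
- $r\le\varepsilon$, provided the constants occurring in $F_r^{\beta,m}$ satisfy (4.1).

Let $X=\int\zeta F_r^{\beta,m}(\phi_1,\dots,\phi_m)$. Normalize $[\zeta]_{M'},[\phi_i]_{M'}\le1$, with $M'$ sufficiently large.

Removing one factor $r^2\eta$ from an expression leaves a linear operator $A$. It is a composition of the operators $r^2\partial_1^2$ and $r^{-2}K_r$ with multiplications by subexpressions of total weight $N-1$. The gradient $\nabla X$ is a linear combination of the functions $A^t\zeta$, which are supported in $Q_{Cr}(x)$.

Suppose $r\le\varepsilon$. Lemma 3(a) gives $r^2\eta=O_x(r^\alpha)$. By (3.1) and (4.1), $r^2|c_\gamma|\lesssim r^{\alpha N(\gamma)}$. So (2.2) yields
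$$[r^2F_r^{\beta,m}(\phi_1,\dots,\phi_m)]_M\lesssim r^{N\alpha},\qquad[A^t\zeta]_M\lesssim r^{(N-1)\alpha}.$$
The first bound gives $\|X\|_p\lesssim r^{N\alpha+1}$. The second, with Lemma 3(b), gives $\|\nabla X\|_{*,p}\lesssim r^{N\alpha+1}$.

If $N=0$, the expressions contain neither $\eta$ nor $c$. Then $\nabla X=0$, and the first bound holds at all scales.

If $N=1$, each expression contains one $\eta$ and no $c$. Then $\mathbb EX=0$, and the second bound holds at all scales. Lemma 3(a,b) concludes.

We now argue by induction on the order. Suppose that all constants of lower order have been chosen and that the proposition holds for all types of lower order. We carry out the following steps for all types $(\beta,m)$ of the current order with $N=N(\beta,m)\ge2$.

**Step 1: one scale.** We show that
$$\Delta_r=F_{2r}^{\beta,m}-F_r^{\beta,m}$$
satisfies $(\mathrm B_N)$. By (3.6) and polarization, $\Delta_r(\phi_1,\dots,\phi_m)$ is a linear combination of composite terms $F_r^{\gamma,l}(u_1,\dots,u_l)$. Each $u_i$ is either one of the $\phi$'s or has the form
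$$u_i=J_rF_{2r}^{\beta_i,m_i}(\text{some of the }\phi\text{'s}).$$
All constituents have lower order. In particular, $\Delta_r$ involves only constants already chosen.

Normalize $\zeta$ and the $\phi$'s as in Step 0. For $u_i$ of the second kind, apply the induction hypothesis with the test function $\partial^{\mathbf n}J_r(y-\cdot)=O_y(r^{-1-|\mathbf n|})$. For any prescribed $M$ and $p$, it gives
$$r^{|\mathbf n|}\|\partial^{\mathbf n}u_i(y)\|_{1,p}\lesssim r^{\alpha N(\beta_i,m_i)}\qquad(|\mathbf n|\le M,\ y\in Q_{Mr}(x)).$$
The induction hypothesis also bounds the local form $\int\zeta F_r^{\gamma,l}(\cdot,\dots,\cdot)$ on deterministic arguments. By Lemma 2,
$$\Big\|\int\zeta\,F_r^{\gamma,l}(u_1,\dots,u_l)\Big\|_{1,p}\lesssim r^{\alpha N(\gamma,l)+1}\prod_ir^{\alpha N(\beta_i,m_i)}=r^{N\alpha+1},$$
where the product runs over the $u_i$ of the second kind.

**Step 2: the choice of $c$.** By stationarity, $b_r^{\beta,m}=\mathbb EF_r^{\beta,m}(1,\dots,1)$ is a constant. We arrange that
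$$|b_R^{\beta,m}|\lesssim R^{N\alpha-2}\qquad(R\ge\varepsilon). \tag{4.2}$$

First let $m=0$, so that $N\alpha=|\beta|\neq2$, and write $b_r=b_r^{\beta,0}$. The numbers $b_\varepsilon+c_\beta$ and $b_{2r}-b_r$ involve only constants of lower order. Step 0, applied with $c_\beta=0$, and Step 1 give
$$|b_\varepsilon+c_\beta|\lesssim\varepsilon^{N\alpha-2},\qquad|b_{2r}-b_r|\lesssim r^{N\alpha-2}.$$
If $N\alpha>2$, then $c_\beta=0$, and summing over $\varepsilon\le r<R$ gives (4.2). If $N\alpha<2$, choose $c_\beta$ so that
$$b_\varepsilon=-\sum_{r\ge\varepsilon}(b_{2r}-b_r).$$
Then (4.1) holds. Also $b_R=-\sum_{r\ge R}(b_{2r}-b_r)$, which gives (4.2).

This fixes all constants of the current order. For $m\ge1$, (4.2) follows from the case $m=0$ by taking expectations in (3.8).

Step 0 now proves $(\mathrm B_N)$ for $r\le\varepsilon$. It remains to treat scales $R>\varepsilon$.

**Step 3: the gradient at scale $R$.** Write
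$$F_R^{\beta,m}=F_\varepsilon^{\beta,m}+\sum_{\varepsilon\le r<R}\Delta_r. \tag{4.3}$$
Let $G_r$ be any one of these summands, with $r=\varepsilon$ for the first. It is local and satisfies $(\mathrm B_N)$ at its own scale $r$. Fix $p$ and a corresponding $M$, which does not depend on $r$.

Take deterministic $\phi_0,\dots,\phi_m$ with $[\phi_i]_{M+2,x,R}\le1$, where the test function $\phi_0$ is supported in $Q_R(x)$.

Let $(\theta_w)$, $w\in r\mathbb Z\times r^2\mathbb Z$, be a partition of unity. We choose $\theta_w=O_w(1)$, supported in $Q_r(w)$ and even in $y_1-w_1$. Then
$$X:=\int\phi_0\,G_r(\phi_1,\dots,\phi_m)=\sum_wX_w,\qquad X_w=\int\theta_w\phi_0\,G_r(\phi_1,\dots,\phi_m).$$
Only $O((R/r)^3)$ points $w$ contribute, and they lie in $Q_{2R}(x)$. For these points, $[\phi_i]_{M,w,r}\le1$, so $\|\nabla X_w\|_{*,p}\lesssim r^{N\alpha+1}$.

By locality, $\nabla X_w$ is supported in $Q_{Cr}(w)$. These boxes have bounded overlap. Lemma 3(c) therefore gives
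$$\|\nabla X\|_{*,p}\lesssim(R/r)^{3/2}r^{N\alpha+1}=R^{N\alpha+1}(r/R)^{N\alpha-1/2}. \tag{4.4}$$

**Step 4: the mean at scale $R$.** Let $a_r=\mathbb EG_r(1,\dots,1)$. This is a constant of size $O(r^{N\alpha-2})$. Consider
$$B_w(\phi_0,\dots,\phi_m)=\int\theta_w\phi_0\,\big(\mathbb EG_r(\phi_1,\dots,\phi_m)-a_r\phi_1\cdots\phi_m\big).$$
This multilinear form has three properties:

- It is bounded by a constant times $r^{N\alpha+1}\prod_i[\phi_i]_{M,w,r}$.
- It vanishes when all its arguments are constant.
- It vanishes when one argument is $y_1-w_1$ and the others are constant. Indeed, the law of $\eta$, and hence $B_w$, is invariant under $y_1\mapsto2w_1-y_1$.

Split each argument as
$$\phi_i=\phi_i(w)+\partial_1\phi_i(w)(y_1-w_1)+\text{remainder}.$$
By Taylor's formula, the three parts have seminorms $[\,\cdot\,]_{M,w,r}$ of size $O(1)$, $O(r/R)$ and $O((r/R)^2)$. Expanding multilinearly gives $|B_w|\lesssim r^{N\alpha+1}(r/R)^2$. Summing over $w$, we find
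$$\Big|\mathbb EX-a_r\int\phi_0\cdots\phi_m\Big|\lesssim R^{N\alpha+1}(r/R)^{N\alpha}. \tag{4.5}$$

**Conclusion.** Since $N\alpha\ge2\alpha>\frac12$, the bounds (4.4) and (4.5) sum geometrically over the terms of (4.3). The constants $a_r$ add up to $b_R^{\beta,m}$. By (4.2),
$$\Big|b_R^{\beta,m}\int\phi_0\cdots\phi_m\Big|\lesssim R^{N\alpha+1}.$$
Thus both the gradient and the mean of $\int\phi_0F_R^{\beta,m}(\phi_1,\dots,\phi_m)$ are $O(R^{N\alpha+1})$. Lemma 3(a) gives $(\mathrm B_N)$ at scale $R$. ∎

## 5. Construction of $\Pi_x$

**Lemma 5 (integration).** *Let $\kappa>0$ be a non-integer. Suppose that a random $f\in\mathcal E$ satisfies*
$$J_rf=O_x(r^\kappa),\qquad\rho_rf=O_x(r^{\kappa-2}).$$
*Then there is a random $u\in\mathcal E$ with $Lu=f$ and $u(x)=0$ almost surely, and with $\rho_ru=O_x(r^\kappa)$.*

*Proof.* For $\nu\notin\mathbb Z$, let $T^\nu$ take the Taylor polynomial at $x$ of degree less than $\nu$. It is zero if $\nu<0$, and $\partial^{\mathbf n}T^\nu=T^{\nu-|\mathbf n|}\partial^{\mathbf n}$. Put $\delta=\operatorname{dist}(\nu,\mathbb Z)$. If $h_\ell=O_x(\ell^\nu)$, then
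$$\begin{aligned}
[(1-T^\nu)h_\ell]_{M,x,r}&\lesssim r^\nu(r/\ell)^\delta&&(\ell\ge r),\\
[T^\nu h_\ell]_{M,x,r}&\lesssim r^\nu(\ell/r)^\delta&&(\ell\le r).
\end{aligned}\tag{5.1}$$
Indeed, Taylor's formula bounds the left sides by finite sums of $r^j\ell^{\nu-j}$, over integers $j>\nu$ and $j<\nu$ respectively.

Define
$$u=\lim_{R\to\infty}(1-T^\kappa)K_Rf=(1-T^\kappa)K_rf+\sum_{\ell\ge r}(1-T^\kappa)J_\ell f.$$
By (5.1), the series converges absolutely in every seminorm $[\,\cdot\,]_{M,x,r}$. By Fubini's theorem and Sobolev embedding, it converges almost surely in $\mathcal E$. Since $\kappa>0$, we have $u(x)=0$. By (2.1),
$$Lu=\lim_{R\to\infty}(1-T^{\kappa-2})(f-\rho_Rf).$$

Apply (5.1) with $\nu=\kappa-2$ and $h_\ell=\rho_\ell f$. Letting $\ell\to\infty$ shows that $(1-T^{\kappa-2})\rho_\ell f\to0$. As $\ell\to0$, we have $\rho_\ell f=f-K_\ell Lf\to f$ in $\mathcal E$, so (5.1) also shows that $T^{\kappa-2}f=0$. Hence $Lu=f$.

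Finally, $K_rf=\sum_{\ell<r}J_\ell f$ in $\mathcal E$. Therefore
$$\rho_ru=u-K_rf=\sum_{\ell\ge r}(1-T^\kappa)J_\ell f-\sum_{\ell<r}T^\kappa J_\ell f,$$
which is $O_x(r^\kappa)$ by (5.1). ∎

**Proposition 6.** *With $c$ from Proposition 4, there is a series $\Pi_x$ as in item 2 of Theorem 1, with $\Pi_x(x)=0$ and*
$$\rho_r\Pi_{x\beta}=O_x(r^{|\beta|})\qquad\text{if }N(\beta)\ge1. \tag{5.2}$$
*If $N(\beta)\le0$, then $F[\Pi_x]_\beta$ is zero or a polynomial of degree $|\beta|-2$.*

*Proof.* Set $\Pi_{xe_{\mathbf n}}=(\cdot-x)^{\mathbf n}$, and set $\Pi_{x\beta}=0$ for unpopulated $\beta$. Write
$$\phi_r=\Pi_x-K_rF[\Pi_x].$$
By induction on $\#\beta$, we construct the remaining components and prove that $\phi_{r,\beta}=O_x(r^{|\beta|})$ for all $\beta$. The function $f=F[\Pi_x]_\beta$ involves only components already constructed.

We use that, whenever $(\gamma,l)$ is a type and $\beta=\gamma+\beta_1+\dots+\beta_l$,
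$$N(\beta)=N(\gamma,l)+\sum_iN(\beta_i),\qquad|\beta|=\alpha N(\gamma,l)+\sum_i|\beta_i|. \tag{5.3}$$

*Case $N(\beta)\le0$.* The function $f$ is a sum of terms $F^{\gamma,l}(\Pi_{x\beta_1},\dots,\Pi_{x\beta_l})$ with populated $\beta_i$. By (5.3), $N(\gamma,l)=0$ and every $\beta_i$ has the form $e_{\mathbf n}$. So $\Pi_{x\beta}$ and $f$ are fixed homogeneous polynomials in $\cdot-x$, possibly zero, of degrees $|\beta|$ and $|\beta|-2$. By (2.2), $\phi_{r,\beta}=O_x(r^{|\beta|})$.

*Case $N(\beta)\ge1$.* By (3.7), for every scale $r$,
$$f=\sum_{(\gamma,l)}\ \sum_{\gamma+\beta_1+\dots+\beta_l=\beta}F_r^{\gamma,l}(\phi_{r,\beta_1},\dots,\phi_{r,\beta_l}).$$
The sum is finite and $\#\beta_i<\#\beta$, so $\phi_{r,\beta_i}=O_x(r^{|\beta_i|})$.

Let $y\in Q_{Mr}(x)$, and let $\zeta=O_y(1)$ be deterministic and supported in $Q_r(y)$. Proposition 4, Lemma 2 and (5.3) give
$$\Big\|\int\zeta f\Big\|_p\lesssim r^{|\beta|+1}.$$
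Take for $\zeta$ the functions $r^{1+|\mathbf n|}\partial^{\mathbf n}J_r(y-\cdot)$ and $r^{3+|\mathbf n|}\partial^{\mathbf n}\rho_r(y-\cdot)$. This verifies the hypotheses of Lemma 5 with $\kappa=|\beta|$.

Let $\Pi_{x\beta}$ be the solution given by that lemma. By (2.1), $\phi_{r,\beta}=\rho_r\Pi_{x\beta}=O_x(r^{|\beta|})$. ∎

## 6. Recentering and the pointwise estimates

Fix $x,y$ and put $d=|y-x|$. We look for a substitution $S$ with a shift $\sigma^{(\mathbf 0)}$ such that
$$\Pi_x=S\Pi_y+\sigma^{(\mathbf 0)}. \tag{6.1}$$
Write $\sigma^{(\mathbf n)}=S\mathsf z_{\mathbf n}$ for $\mathbf n\ne\mathbf 0$. Collect the unknowns in the polynomials
$$g_\beta=\sum_{\mathbf n\in\mathbb N_0^2}\sigma_\beta^{(\mathbf n)}(\cdot-y)^{\mathbf n}.$$
Then (6.1) reads
$$g_\beta=\Pi_{x\beta}-\sum_{N(\gamma)\ge1}S_\beta^\gamma\,\Pi_{y\gamma}. \tag{6.2}$$

If $N(\gamma)\ge1$, then $\gamma=0$ or $\#\gamma\ge1$. Every term of $S\mathsf z_k=\mathsf z_k\langle\sigma^{(\mathbf 0)}\rangle$ carries an explicit factor $\mathsf z_{k+l}$. So the right side of (6.2) involves $g_{\beta'}$ only for $\#\beta'<\#\beta$. Thus (6.2) is a recursion, and **(6.1) has at most one solution.**

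We construct a solution with two properties:

- **(G1)** If $N(\beta)\le0$, then $g_\beta=\Pi_{x\beta}$. That is, $\sigma^{(\mathbf m)}_{e_{\mathbf n}}=\binom{\mathbf n}{\mathbf m}(y-x)^{\mathbf n-\mathbf m}$, and $g_\beta=0$ for unpopulated $\beta$.
- **(G2)** If $N(\beta)\ge1$, then $g_\beta$ has degree less than $|\beta|$, and $\|\sigma_\beta^{(\mathbf n)}\|_p\lesssim d^{|\beta|-|\mathbf n|}$ for $|\mathbf n|<|\beta|$ and all $p$.

**Lemma 7.** *Any family $(g_\beta)$ with (G1) and (G2) defines a substitution $S$. It preserves $\mathsf T^*$, and for all $\beta,\gamma,p$,*
$$\begin{gathered}
S_\beta^\gamma=0\ \text{ unless }N(\gamma)\le N(\beta),\qquad(S-\mathrm{id})_\beta^\gamma=0\ \text{ unless }|\gamma|<|\beta|,\\
\|S_\beta^\gamma\|_p\lesssim d^{|\beta|-|\gamma|}.
\end{gathered}\tag{6.3}$$

*Proof.* Define $S$ on monomials by multiplicativity. The images of the variables have no constant term; for $\mathsf z_{\mathbf n}$, this is because $g_0$ has degree less than $\alpha$. Each monomial occurs in only finitely many of these images. Hence, for each $\beta$, the entries $S^\gamma_\beta$ vanish outside a fixed finite set of $\gamma$. So $S$ is a substitution.

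For $\gamma=e_{\mathbf n}$, we have $S^\gamma_\beta=\sigma_\beta^{(\mathbf n)}$, and (6.3) follows from (G1) and (G2).

For $\gamma=e_k$, the entry $S^\gamma_\beta$ is a linear combination of products $\sigma^{(\mathbf 0)}_{\beta_1}\cdots\sigma^{(\mathbf 0)}_{\beta_l}$, with populated $\beta_i$ and $\beta=e_{k+l}+\sum\beta_i$. For these,
$$N(\beta)=N(e_k)+\sum_iN(\beta_i),\qquad|\beta|=|e_k|+\sum_i|\beta_i|.$$
Since $N(\beta_i)\ge0$ and $|\beta_i|>0$, (6.3) follows by Hölder's inequality.

Both $N-1$ and $|\cdot|-\alpha$ are additive. So (6.3) passes to all $\gamma$ through Hölder's inequality and
$$S_\beta^{\gamma+\gamma'}=\sum_{\beta_1+\beta_2=\beta}S^\gamma_{\beta_1}S^{\gamma'}_{\beta_2}.$$

Finally, $S\mathsf z_{\mathbf n}\in\mathsf T^*$ by (G1). If $N(\gamma)\ge1$, then $S\mathsf z^\gamma\in\mathsf T^*$ by the first part of (6.3). ∎

**Solving the recursion.** Define $g_\beta$ by (G1) when $N(\beta)\le0$. For these $\beta$, (6.2) is automatic, because its sum vanishes by (6.3).

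Suppose that (6.2) and (G2) hold for $\#\beta<j$. Temporarily set the undetermined $g_\beta$ to zero, so that Lemma 7 applies. Take $\beta$ with $\#\beta=j$ and $N(\beta)\ge1$, and let $h$ be the right side of (6.2). We must show that $h$ is a polynomial satisfying (G2).

The two sides of (6.1) agree in all components with $\#<j$. By (3.2),
$$F[\Pi_x]_\beta=F[S\Pi_y+\sigma^{(\mathbf 0)}]_\beta=(SF[\Pi_y])_\beta.$$
The equations for $\Pi_x$ and $\Pi_y$ therefore give
$$Lh=\sum_{N(\gamma)\le0}S_\beta^\gamma\,F[\Pi_y]_\gamma.$$
By Proposition 6 and (6.3), this is a polynomial of degree at most $|\beta|-2$. Hence $L^ih=0$ for $i>|\beta|/2$. Iterating (2.1) gives
$$h=\sum_{0\le i\le|\beta|/2}(K_rL)^i\rho_rh.$$

On scales $r\ge d$, (5.2), (6.3) and Hölder's inequality give $\rho_rh=O_y(r^{|\beta|})$. By (2.2), it follows that
$$h=O_y(r^{|\beta|})\qquad(r\ge d).$$
Letting $r\to\infty$ shows that almost surely $\partial^{\mathbf n}h=0$ whenever $|\mathbf n|>|\beta|$. Since $|\beta|\notin\mathbb Z$, the function $h$ is a polynomial of degree less than $|\beta|$. Taking $r\in[d,2d)$, or $r\to0$ if $d=0$, gives
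$$\|\partial^{\mathbf n}h(y)\|_p\lesssim d^{|\beta|-|\mathbf n|}\qquad(|\mathbf n|<|\beta|).$$
So $g_\beta:=h$ satisfies (G2). This choice does not change the right side of (6.2) in any component with $\#\le j$, which completes the induction.

**Proof of Theorem 1.** Propositions 4 and 6 give items 1 and 2.

Let $S_{xy}$, with shift $\pi_{xy}$, be the solution of (6.1) just constructed. Let $\Gamma^*_{xy}$ be its restriction to $\mathsf T^*$. Its rows are finite, so it is the transpose of an endomorphism $\Gamma_{yx}$ of $\mathsf T$. Its rows indexed by $e_{\mathbf n}$ are given by (G1) and the first part of (6.3). Triangularity and the estimate on $\Gamma_{xy}^*$ are the other two parts of (6.3).

Evaluate (6.1) at $y$. Since $\Pi_y(y)=0$, we get $\pi_{xy}=\Pi_x(y)$, which proves the recentering identity. The estimate on $\Pi_{x\beta}(y)$ in (1.2) is then the bound on $\sigma_\beta^{(\mathbf 0)}$ from (G1) and (G2).

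Finally, by (3.2), the substitution $S_{xz}S_{zy}$ has shift $\pi=S_{xz}\pi_{zy}+\pi_{xz}$. It satisfies
$$S_{xz}S_{zy}\Pi_y+\pi=S_{xz}\Pi_z+\pi_{xz}=\Pi_x.$$
Uniqueness for (6.1) gives $S_{xz}S_{zy}=S_{xy}$. The identity with shift $0$ solves (6.1) when $y=x$, so $S_{xx}=\mathrm{id}$. ∎
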